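# R-matrix presentations of shifted Yangians and quantum affine algebras in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wendlandt proved that the RTT algebra of a nontrivial finite-dimensional module over a Yangian is the Yangian tensored with a polynomial ring. We extend this theorem to all antidominantly shifted Yangians, for every simple Lie algebra and every such module. We identify the shifted coproduct with the matrix coproduct, and show that the RTT algebra vanishes for all other shifts. We also prove the corresponding theorem for all quantum affine algebras, twisted or not, with central charge, when $q$ is not a root of unity.

## 1. Introduction

### 1.1. Previous results

Let $\mathfrak g$ be a complex simple Lie algebra and $Y$ its Yangian. Let $\rho:Y\to\operatorname{End}V$ be a finite-dimensional representation with $\rho(\mathfrak g)\ne0$, and let $R(u)=1-\Omega u^{-1}+\cdots$ be the universal R-matrix evaluated on $V\otimes V$. Choose a basis $\zeta_a$ of $\mathcal E=\operatorname{End}_YV$, and put
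$$Z=\mathbb C[y_a^{(r)}:r\ge1],\qquad \mathcal Z(u)=1+\sum_{a,r}\zeta_a\otimes y_a^{(r)}u^{-r}.$$
Wendlandt [W] proved that the RTT algebra of $R(u)$ is $Y\otimes Z$. This includes a theorem stated by Drinfeld [D]. Two extensions have been studied.

*Shifted Yangians.* RTT presentations of antidominantly shifted Yangians are known for the vector representations of classical Lie algebras. They are due to Frassek–Pestun–Tsymbaliuk [FPT] in type A and Frassek–Tsymbaliuk [FT] in types B, C, D. The proofs go type by type and use an unpublished faithfulness theorem of Weekes; see the account in [LT, §1.1]. For general $\mathfrak g$, the presentation and its compatibility with the coproduct of [FKPRW] were conjectured by Costello–Gaiotto–Yagi [CGY], as recorded in [FT, §1.1].

*Quantum affine algebras.* The introduction of [W] asks for a version for quantum loop algebras. The RLL construction is due to Reshetikhin and Semenov-Tian-Shansky [RS]. Isomorphism theorems are known for vector representations in the classical types [DF, JLM] and some twisted types [JZL, Sh]. General representations have been treated for quantum groups of finite type [GRW, RW].

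To my knowledge, neither extension has been proved in general. We prove both.

### 1.2. New results

Let $\operatorname{ht}$ be the linear form on $\mathfrak h^*$ with $\operatorname{ht}\alpha_i=1$. Give the weight space $V_\lambda$ the *height* $\lfloor\operatorname{ht}\lambda\rfloor$. This grades $V$ and $\operatorname{End}V$ by $\mathbb Z$. For a coweight $\nu$, put $n_i=\alpha_i(\nu)$ and let $u^\nu$ act on $V_\lambda$ by $u^{\lambda(\nu)}$.

**Definition.** The algebra $X_{-\nu}$ is generated by the entries of the coefficients of
$$F(u)=1+\sum_{r\ge1}F^{(r)}u^{-r},\quad H(u)=1+\sum_{r\ge1}H^{(r)}u^{-r},\quad E(u)=1+\sum_{r\ge1}E^{(r)}u^{-r}.$$
Here $F^{(r)},H^{(r)},E^{(r)}$ are generic matrices of negative, zero and positive height. The only relation is
$$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v),\qquad T(u)=F(u)\,u^\nu H(u)E(u).\tag{1}$$

For $\nu=0$ this is Wendlandt's algebra, because every series $1+O(u^{-1})$ has a unique factorization $FHE$.

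Let $Y_{-\nu}$ be the shifted Yangian. Let $\kappa\neq0$ be half the eigenvalue of the Casimir element on $\mathfrak g$. Write $\dot\otimes$ for the matrix product with entries tensored.

**Theorem A.**

1. If $\nu$ is not dominant, then $X_{-\nu}=0$.
2. If $\nu$ is dominant, then $T(u)\mapsto\mathcal Z(u)\mathcal T^\nu(u)$, with $\mathcal T^\nu$ given by (4) below, is an isomorphism
$$\Phi:X_{-\nu}\xrightarrow{\ \sim\ }Y_{-\nu}\otimes Z.$$
3. For dominant $\nu$, the coefficients of $\mathcal C(u)_{kl}=\sum_cT(u+\kappa)_{cl}\,(T(u)^{-1})_{kc}$ generate $\Phi^{-1}(Z)$, and $Y_{-\nu}\cong X_{-\nu}/(\mathcal C(u)-1)$.
4. If $\nu=\nu'+\nu''$ with $\nu',\nu''$ dominant, then the coproduct $Y_{-\nu}\to Y_{-\nu'}\otimes Y_{-\nu''}$ of [FKPRW] sends $\mathcal T^\nu$ to $\mathcal T^{\nu'}\dot\otimes\,\mathcal T^{\nu''}$.

The case $\nu=0$ is the main theorem of [W], which we do not use.

**Theorem B** (stated precisely in §7). Let $U$ be a quantum affine algebra of any affine type, with $q$ not a root of unity. The RLL algebra of any nontrivial finite-dimensional type 1 module, with normalized constant terms, is $U$ tensored with an explicit polynomial ring.

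The main new tool for Theorem A is Lemma 2, which splits (1) into exact relations among the Gauss factors, for any $V$. The use of Gauss factors goes back to [DF]. The normalized limit in §3 follows an idea of [FPT, FT], and the linearization in §5 adapts one from [W].

## 2. Conventions and cited facts

**Series.** Fix a common denominator $m$ for the exponents that occur. Grade $\mathbb K=\mathbb C[u^{\pm1/m},v^{\pm1/m},(u-v)^{-1}]$ by total degree. We read (1) in the ring of formal sums $\sum_{d\le d_0}x_d$, where $x_d\in(\operatorname{End}V)^{\otimes2}\otimes X_{-\nu}\otimes\mathbb K_d$. Expansion in powers of $v/u$ is injective in each degree, so this is the usual meaning of (1). A sum is *regular* if no $x_d$ has a pole at $u=v$. Residues at $u=v$ are taken degree by degree.

**Shifted Yangians** ([FKPRW]; see [HZ, §2]). The algebra $Y_{-\nu}$ has the generators $x^\pm_{i,r}$, $\xi_{i,p}$ and the relations of Drinfeld's current presentation, except that $\xi_i(u)=\sum_p\xi_{i,p}u^{-p-1}$ has leading term $u^{-n_i}$. Superscripts $+,-,0$ denote the subalgebras generated by the $x^+$, the $x^-$ and the $\xi$. In $Y=Y_0$, write $\log\xi_i(u)=\sum_rt_{i,r}u^{-r-1}$.

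**(F1)** For the filtration with $\deg x^\pm_{i,r}=r$, we have $\operatorname{gr}Y=U(\mathfrak g[z])$ and $\operatorname{gr}Y^\pm=U(\mathfrak n^\pm[z])$. Also $Y^0=\mathbb C[t_{i,r}]$. The rule $x_{i,r}^\pm\mapsto x_{i,r}^\pm$, $\xi_i(u)\mapsto u^{n_i}\xi_i(u)$ defines isomorphisms $\jmath:Y^0Y^\pm\to Y_{-\nu}^0Y_{-\nu}^\pm$. Multiplication $Y^+_{-\nu}\otimes Y^0_{-\nu}\otimes Y^-_{-\nu}\to Y_{-\nu}$ is bijective.

The last fact is usually stated in the opposite order. The two orders are exchanged by the automorphism $x^+_{i,r}\mapsto(-1)^rx^-_{i,r}$, $x^-_{i,r}\mapsto(-1)^{r+n_i}x^+_{i,r}$, $\xi_i(u)\mapsto(-1)^{n_i}\xi_i(-u)$.

**(F2)** There are translation automorphisms $\tau_b$, replacing $u$ by $u-b$ in all generating series. Let $\nu=\nu'+\nu''$ with both summands dominant. There is a homomorphism $\iota^{\nu',\nu''}:Y\to Y_{-\nu}$ with
$$x^+_{i,r}\mapsto x^+_{i,r+n_i'},\qquad x^-_{i,r}\mapsto x^-_{i,r+n_i''},\qquad \xi_i(u)\mapsto u^{n_i}\xi_i(u).$$
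The coproduct $\Delta:Y_{-\nu}\to Y_{-\nu'}\otimes Y_{-\nu''}$ satisfies $\Delta\iota^{\nu',\nu''}=(\iota^{\nu',0}\otimes\iota^{0,\nu''})\Delta_Y$. Moreover $\Delta x^+_{i,r}=x^+_{i,r}\otimes1$ for $r<n_i'$, and $\Delta x^-_{i,r}=1\otimes x^-_{i,r}$ for $r<n_i''$.

**The universal R-matrix.** Let $\mathsf R(u)$ be the inverse of the series $\mathcal R(u)$ of [GTW]. It equals $\mathcal R(-u)$ in the conventions of [D, W], and $R=(\rho\otimes\rho)\mathsf R$. Choose root vectors with $(x_\alpha^+,x_\alpha^-)=1$, and let $h_\gamma\in\mathfrak h$ be dual to $\gamma\in\mathfrak h^*$.

**(F3)** ([D]; see [W, §§3, 6].) The matrix $\mathcal T=(\rho\otimes1)\mathsf R$ satisfies the RTT relation. Also $\Delta_Y\mathcal T=\mathcal T\dot\otimes\mathcal T$, and the antipode satisfies $S(\mathcal T)=\mathcal T^{-1}$ and $S^2\mathcal T(u)=\mathcal T(u+\kappa)$.

**(F4)** ([GTW, §§4, 6, 7].) We have $\mathsf R=\mathsf F\mathsf H\mathsf E$ with the following properties. The coefficients of $\mathsf E-1$ lie in $\bigoplus_{\beta>0}Y^+_\beta\otimes Y^-_{-\beta}$, and the coefficient of $u^{-r}$ has filtration degree at most $r-1$. The series of their symbols, in $U(\mathfrak g[z])\otimes U(\mathfrak g[w])$, is
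$$-\sum_{\alpha>0}\frac{x_\alpha^+\otimes x_\alpha^-}{u+z-w}.\tag{2}$$
The same holds for $\mathsf F$, with positive and negative roots exchanged. Finally,
$$\log\mathsf H(u)=-\sum_{i,j,r,s}t_{i,r}\otimes t_{j,s}\,\frac{\partial_u^r(-\partial_u)^s}{r!\,s!}\,g_{ij}(u)\tag{3}$$
for certain $g_{ij}\in u^{-1}\mathbb C[[u^{-1}]]$. The coefficient of $u^{-1}$ in (3) is $-\Omega_{\mathfrak h}=-\sum_j\varpi_j^\vee\otimes t_{j,0}$.

We write $R=R^FR^HR^E$ for the image of this factorization.

## 3. The Lax matrix of a shifted Yangian

Let $\nu$ be dominant. The series
$$\gamma_j(u)=\sum_{i,r}\rho(t_{i,r})\frac{\partial_u^rg_{ij}(u)}{r!}=\rho(\varpi_j^\vee)u^{-1}+\cdots$$
have commuting coefficients. Let $\phi\in u^{-1}\rho(Y^0)[[u^{-1}]]$ be the solution of $\phi'=\sum_jn_j\gamma_j-\rho(\nu)u^{-1}$. Define
$$\mathcal T^\nu=F^\nu u^\nu H^\nu E^\nu,\qquad F^\nu=(\rho\otimes\jmath)\mathsf F,\quad H^\nu=e^{\phi}(\rho\otimes\jmath)\mathsf H,\quad E^\nu=(\rho\otimes\jmath)\mathsf E.\tag{4}$$
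Series closely related to $u^\nu e^\phi$ occur in [HZ] as R-matrices with one-dimensional modules.

**Proposition 1.** The matrix $\mathcal T^\nu$ satisfies the RTT relation, the relation $\mathcal C(u)=1$, and Theorem A(4).

*Proof.* Applying $S$ to $\sum_c\mathcal T_{kc}S(\mathcal T_{cl})=\delta_{kl}$ shows that $\mathcal T$ satisfies $\mathcal C=1$. For $\nu=\nu'+\nu''$ as in (F2), put
$$\iota_b=\tau_b\,\iota^{\nu',\nu''}\tau_{-b}:Y\to Y_{-\nu}[b],\qquad \widetilde{\mathcal T}^{\nu',\nu''}=b^{\nu'}\iota_b(\mathcal T)\,b^{\nu''}.$$
This matrix satisfies the RTT relation, because $R$ commutes with the diagonal action of $\mathfrak h$. It also satisfies $\mathcal C=1$, because the constant factors cancel.

We compute its Gauss factors. The element $\iota_b(x^+_{i,r})$ is a polynomial in $b$ with leading term $b^{n_i'}x^+_{i,r}$. So for $y\in Y^+_\beta$ we have $b^{-\beta(\nu')}\iota_b(y)\in\jmath(y)+b^{-1}Y_{-\nu}[b^{-1}]$. The same holds for $Y^-$ and $\nu''$. Hence
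$$F_b=b^{\nu'}(\rho\otimes\iota_b)(\mathsf F)\,b^{-\nu'},\qquad E_b=b^{-\nu''}(\rho\otimes\iota_b)(\mathsf E)\,b^{\nu''}$$
are polynomials in $b^{-1}$ with constant terms $F^\nu$ and $E^\nu$.

Next, $\iota_b\xi_j(u)=(u+b)^{n_j}\xi_j(u)$, so $\iota_b(t_{j,s})=\jmath(t_{j,s})-n_j(-b)^{s+1}/(s+1)$. By (3) and Taylor's formula,
$$(\rho\otimes\iota_b)\log\mathsf H=(\rho\otimes\jmath)\log\mathsf H-\rho(\nu)\log(1+b/u)-\phi(u+b)+\phi(u).$$
Thus $\widetilde{\mathcal T}^{\nu',\nu''}$ is the expansion, for $u\gg b$, of
$$F_b\cdot(1+u/b)^{-\nu}e^{-\phi(u+b)}\,u^\nu H^\nu\cdot E_b.\tag{5}$$

Let $\mathbb K'$ be the graded ring of functions of $u>v>0$ and $b>0$ generated by $\mathbb K$, $b^{-1}$, $(1+u/b)^{\pm1/m}$ and $(1+v/b)^{\pm1/m}$. It contains $(u+b)^{-1}$. Both (5) and its inverse are formal sums of homogeneous terms over $\mathbb K'$, with degrees bounded above.

Expansion for $u\gg v\gg b$ is multiplicative, commutes with $\partial_u$, and is injective in each degree. So the formal sum (5) itself satisfies both relations. The limit $b\to\infty$ is a graded homomorphism $\mathbb K'\to\mathbb K$ commuting with $\partial_u$. It sends (5) to $\mathcal T^\nu$, which therefore satisfies both relations.

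For the coproduct, we first check that $\Delta$ commutes with translations. Omit $\jmath$ from the notation. The algebra $Y_{-\nu}$ is generated by the $x^\pm_{i,0}$ and $t_{i,1}$, since $[t_{i,1},x^\pm_{i,r}]=\pm(\alpha_i,\alpha_i)x^\pm_{i,r+1}$. By (F2), $\Delta x^\pm_{i,0}$ is a combination of $x^\pm_{i,0}\otimes1$ and $1\otimes x^\pm_{i,0}$, the element $t_{i,0}$ is primitive, and
$$\Delta t_{i,1}=t_{i,1}\otimes1+1\otimes t_{i,1}-\sum_{\alpha>0}(\alpha_i,\alpha)\,x_\alpha^-\otimes x_\alpha^+.$$
Now $\tau_b$ fixes $x^\pm_{i,0}$ and sends $t_{i,1}$ to $t_{i,1}+bt_{i,0}+n_ib^2/2$. Hence $\Delta\tau_b=(\tau_b\otimes\tau_b)\Delta$. By (F2) and (F3),
$$\Delta\widetilde{\mathcal T}^{\nu',\nu''}=\widetilde{\mathcal T}^{\nu',0}\,\dot\otimes\,\widetilde{\mathcal T}^{0,\nu''}.$$
Letting $b\to\infty$ as before gives Theorem A(4). ∎

The matrix $\mathcal Z$ has central entries and commutes with $\rho(Y)$. So $F\mapsto F^\nu$, $H\mapsto\mathcal ZH^\nu$, $E\mapsto E^\nu$ defines a homomorphism $\Phi:X_{-\nu}\to Y_{-\nu}\otimes Z$.

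## 4. Splitting the RTT relation

In §§4–5, $\nu$ is any coweight. Put $X=X_{-\nu}$ and $D=u^\nu H$. Matrices with subscript 1 have argument $u$, and those with subscript 2 have argument $v$.

Let $X^F,X^H,X^E$ be the subalgebras generated by the entries of $F,H,E$. Give each generator the absolute value of the height of its matrix position. Let $X^E_p$ and $X^F_p$ be the spans of the words of total height $p$. They are zero for $p<0$.

Elements of $(\operatorname{End}V)^{\otimes2}$ have a *bi-height* $(p_1,p_2)$. Let $\mathcal M^E$ be the ring of series whose $(p_1,p_2)$-part has entries in $X^E_{p_1+p_2}$. Define $\mathcal M^F$ in the same way using $X^F_{-p_1-p_2}$. Then
$$A=F_2^{-1}RF_1\in\mathcal M^F,\qquad B=E_1RE_2^{-1}\in\mathcal M^E.$$

A series $M=1+(\text{negative degree})$ factors uniquely as $M_-M_0M_+$, with factors of the same form. Here $M_--1$, $M_0$ and $M_+-1$ have $p_1<0$, $p_1=0$ and $p_1>0$, respectively. The factors are found degree by degree using products and projections. Hence those of $A$ lie in $\mathcal M^F$, and those of $B$ lie in $\mathcal M^E$.

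On either ring, taking the part with $p_1+p_2=0$ is a homomorphism. It sends $A$ and $B$ to $R$, so it sends their factors to $R^F,R^H,R^E$.

Put $P=(R^H)^{-1}A_0A_+$. It is supported in $p_1\ge0\ge p_2$.

**Lemma 2.** The factor $B_+$ is supported in $p_2\le0$, and $A_-$ is supported in $p_2\ge0$. Moreover
$$R^HH_1H_2=H_2H_1R^H,\tag{6}$$
$$E_2D_1=D_1R^HB_0^{-1},\qquad D_1F_2=A_0^{-1}R^HD_1,\tag{7}$$
$$E_1F_2=(D_1^{-1}P^{-1}D_1)(D_2B_+D_2^{-1}).\tag{8}$$

*Proof.* Put $N=D_1E_1F_2D_2$ and $N'=D_2E_2F_1D_1$. They are supported in $p_1\ge0\ge p_2$ and in $p_1\le0\le p_2$, respectively. Relation (1) says $AN=N'B$, that is,
$$G:=A_0A_+NB_+^{-1}=A_-^{-1}N'B_-B_0.$$
The first expression has $p_1\ge0$ and the second has $p_1\le0$. So each equals its part with $p_1=0$:
$$G=A_0D_1F_2D_2=D_2E_2D_1B_0.$$
Now the first expression has $p_2\le0$ and the second has $p_2\ge0$. So each equals its $(0,0)$-part:
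$$G=R^HD_1D_2=D_2D_1R^H.$$
These equalities give (6)–(8). The support statements follow from $B_+=G^{-1}A_0A_+N$ and $A_-=N'B_-B_0G^{-1}$, since $B_-B_0$ has $p_2\ge0$. ∎

**Lemma 3.** $X=X^FX^HX^E$.

*Proof.* Let $\mathcal H$ be the span of $1$ and the entries of the $H^{(r)}$. Let $e$ and $f$ be generators of $X^E$ and $X^F$ of height $p$. Comparing coefficients in (7) gives $e\mathcal H\subset\mathcal HX^E_p$ and $\mathcal Hf\subset X^F_p\mathcal H$. Therefore
$$X^E_pX^H\subset X^HX^E_p,\qquad X^HX^F_p\subset X^F_pX^H.\tag{9}$$
We claim that
$$X^E_{\le p}X^F_{\le p'}\subset X^F_{\le p'}X^HX^E_{\le p}.\tag{10}$$

For a product of two generators, take the $(p,-p')$-part of (8). Both factors on the right are supported in $p_1\ge0\ge p_2$. So only bi-heights with $0\le p_1\le p$ and $-p'\le p_2\le0$ contribute. There $P^{-1}$ has entries in $X^F_{\le p'}$, and $B_+$ has entries in $X^E_{\le p}$. Now apply (9).

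For longer words, use induction on $p+p'$. Split a word of length at least two into two shorter words, apply (10) to each in turn, and use (9).

By (9) and (10), $X^FX^HX^E$ is a subalgebra. It contains all the generators. ∎

## 5. The three subalgebras

Filter each of $X^E,X^F,X^H$ by giving the entries of the $r$-th coefficient degree $r-1$. Write $\mathcal F_k$ for the filtration of the subalgebra under discussion, so $\mathcal F_{-1}=0$.

Let $\mathcal O_k$ consist of the series $\sum_{d\in\mathbb Z}x_d$ in which $x_d$ has entries in $\mathcal F_{-d-k}$. Then $\mathcal O_k\mathcal O_l\subset\mathcal O_{k+l}$, and the residue at $u=v$ maps $\mathcal O_k$ to $\mathcal O_{k-1}$. Also $R-1\equiv-\Omega/(u-v)$ modulo $\mathcal O_2$.

Fix a linear projection of the positive-height part of $\operatorname{End}V$ onto $\rho(\mathfrak n^+)$. Write the projection of $E^{(r)}$ as $\sum_{\alpha>0}\rho(x_\alpha^+)\otimes e_\alpha^{(r)}$. Define $f_\alpha^{(r)}$ similarly from $F^{(r)}$.

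**Lemma 4.** Ordered monomials in the $e_\alpha^{(r)}$ span $X^E$. Ordered monomials in the $f_\alpha^{(r)}$ span $X^F$.

*Proof.* Put $e=E-1$ and $\mathbf r=R-1$. Split $\mathbf r=\mathbf r_-+\mathbf r_0+\mathbf r_+$ by the sign of $p_1$. Modulo $\mathcal O_2$,
$$B_--1\equiv \mathbf r_-,\qquad B_0-1\equiv \mathbf r_0-e_2,\qquad B_+-1\equiv \mathbf r_++e_1.$$
Substitute these into the quadratic terms of $B_-B_0B_+=(1+e_1)(1+\mathbf r)(1+e_2)^{-1}$. Modulo $\mathcal O_3$ and terms with $p_1+p_2=0$, we get
$$B_-+B_0+B_+\equiv e_1-e_2+e_2^2-[e_1,e_2]+e_1\mathbf r-(\mathbf r_-+\mathbf r_0)e_1-(\mathbf r_0+\mathbf r_+)e_2+e_2\mathbf r_+.\tag{11}$$
Use the subscript $++$ for the part with $p_1,p_2>0$, and $0+$ for the part with $p_1=0<p_2$. By Lemma 2, the $++$ part of the left side vanishes. Hence
$$[e_1,e_2]\equiv\frac{[\Omega,e_1+e_2]_{++}}{u-v}\pmod{\mathcal O_3}.\tag{12}$$
The $0+$ part of (11) gives $B_0\equiv R^H-e_2+e_2^2-\mathbf r_0e_2+[e_1,\mathbf r_-]_{0+}$. Hence
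$$E_2B_0(R^H)^{-1}\equiv1+\frac{[\Omega,e_1+e_2]_{0+}}{u-v}\pmod{\mathcal O_3}.$$
The left side is regular by (7). Taking residues shows that $[\Omega,E_1^{(r)}+E_2^{(r)}]_{0+}$ has entries in $\mathcal F_{r-2}$.

Consider the linear map $x\mapsto[\Omega,x_1+x_2]_{0+}$ on matrices of positive height. Its kernel contains $\rho(\mathfrak n^+)$. Conversely, the part of weight $(0,\gamma)$ of its value is
$$\rho(h_\gamma)\otimes x_\gamma+[\rho(x_\gamma^-),x_\gamma]\otimes\rho(x_\gamma^+).$$
Here $x_\gamma$ is the weight $\gamma$ part of $x$, and the second term occurs only when $\gamma$ is a positive root. Since $\rho(h_\gamma)\ne0$, the kernel is exactly $\rho(\mathfrak n^+)$.

It follows that $E^{(r)}\equiv\sum_\alpha\rho(x_\alpha^+)\otimes e_\alpha^{(r)}$ modulo $\mathcal F_{r-2}$. So the symbols of the $e_\alpha^{(r)}$ generate $\operatorname{gr}X^E$. By (12), their span is closed under commutators. Ordered monomials therefore span $\operatorname{gr}X^E$, and hence $X^E$.

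For $X^F$, reverse all products and the signs of all heights. Then $A=F_2^{-1}RF_1$ takes the place of $B$. The two facts needed are that $A_-$ has $p_2\ge0$ and that $(R^H)^{-1}A_0$ is regular. Both follow from Lemma 2. ∎

**Lemma 5.** The matrix $H$ preserves weight spaces, and $\operatorname{gr}X^H$ is commutative.

*Proof.* Put $h=H-1$. Relation (6) gives
$$[h_1,h_2]\equiv\frac{[\Omega_{\mathfrak h},h_1+h_2]}{u-v}\pmod{\mathcal O_3}.\tag{13}$$
Take the residue, and then the part of weight $(0,\gamma)$ with $\gamma\ne0$. This shows that the weight $\gamma$ part of $H^{(r)}$ has entries in $\mathcal F_{r-2}$. By induction on $r$, the entries in positions of weight zero generate $X^H$.

The algebra $X$ is graded by the weights of matrix positions, since $R$ has total weight zero. So all other entries of $H$ vanish. The right side of (13) is then zero. ∎

Let $\sigma_i(u)=\sum_{k\ge1}\sigma_{i,k}u^{-k}$ be the part of $R^E(u)$ of weight $(\alpha_i,-\alpha_i)$. Omitting $\rho$, formula (2) gives
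$$\sigma_{i,1}=-x^+_{i,0}\otimes x^-_{i,0},\qquad \sigma_{i,2}\in x^+_{i,1}\otimes x^-_{i,0}-x^+_{i,0}\otimes x^-_{i,1}+\mathbb C\sigma_{i,1}.$$

We now compute the $(1,-1)$-part of (8). The first factor on the right has no $(1,0)$-part, and the second has no $(0,-1)$-part. So (8) identifies the $(0,-1)$-part of the first factor with that of $F_2$, and the $(1,0)$-part of the second with that of $E_1$. The $(1,-1)$-parts of $P^{-1}$ and $B_+$ are $-\sum_i\sigma_i$ and $\sum_i\sigma_i$. Taking weight $(\alpha_i,-\alpha_i)$ and using Lemma 5, we obtain
$$\big[E_{\alpha_i}(u)_1,\,F_{-\alpha_i}(v)_2\big]=v^{-n_i}H_2\,\sigma_i(u-v)\,H_2^{-1}-u^{-n_i}H_1^{-1}\sigma_i(u-v)\,H_1.\tag{14}$$
Here $E_{\alpha_i}$ and $F_{-\alpha_i}$ are weight components of $E$ and $F$.

**Lemma 6.** A weight zero matrix $x$ satisfies $[x_1+x_2,\sigma_{i,k}]=0$ for all $i$ and $k=1,2$ if and only if $x\in\rho(\mathfrak h)\oplus\mathcal E$.

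*Proof.* The sum is direct because $\mathfrak g$ has no center, and its elements satisfy the equations.

Conversely, the equations with $k=1$ give $[x,x^\pm_{i,0}]=\pm c_ix^\pm_{i,0}$ for some scalars $c_i$. After subtracting an element of $\rho(\mathfrak h)$, we may assume that $x$ commutes with $\mathfrak g$. The equations with $k=2$ then read
$$[x,x^+_{i,1}]\otimes x^-_{i,0}=x^+_{i,0}\otimes[x,x^-_{i,1}].$$
So $[x,x^\pm_{i,1}]=c_i'x^\pm_{i,0}$ for some scalars $c_i'$. Now
$$c_i'\operatorname{tr}_V(x^+_{i,0}x^-_{i,0})=\operatorname{tr}_V[x,\,x^+_{i,1}x^-_{i,0}]=0.$$
The trace on the left is nonzero, so $c_i'=0$. The elements $x^\pm_{i,0},x^\pm_{i,1}$ generate $Y$, so $x\in\mathcal E$. ∎

Fix a projection of the weight zero matrices onto $\rho(\mathfrak h)\oplus\mathcal E$. Write the projection of $H^{(r)}$ as $\sum_j\rho(\varpi_j^\vee)\otimes h_j^{(r)}+\sum_a\zeta_a\otimes\tilde y_a^{(r)}$.

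**Lemma 7.** Ordered monomials in the $h_j^{(r)}$ and $\tilde y_a^{(r)}$ span $X^H$.

*Proof.* The left side of (14) is regular. Multiply (14) by $v^{n_i}(u-v)^{k-1}$ and take the residue. With all arguments now equal to $v$, we get
$$H_2\sigma_{i,k}H_2^{-1}=v^{n_i}\sum_{l\ge0}\frac{\partial_v^l}{l!}\Big(v^{-n_i}H_1^{-1}\sigma_{i,k+l}H_1\Big).$$
Both $\partial_v$ and multiplication by $v^{-1}$ map $\mathcal O_j$ to $\mathcal O_{j+1}$. Therefore
$$[h_1+h_2,\sigma_{i,k}]\equiv-n_iv^{-1}\sigma_{i,k+1}\pmod{\mathcal O_2}.$$
By Lemma 6, $H^{(r)}$ differs from its projection by a matrix with entries in $\mathcal F_{r-2}+\mathbb C$. So the symbols of the listed elements generate $\operatorname{gr}X^H$, which is commutative by Lemma 5. ∎

## 6. Proof of Theorem A

(1) Suppose $n_i<0$. The left side of (14) has only degrees $\le-2$. The part of degree $-n_i-1\ge0$ of (14) therefore reads
$$0=\frac{v^{-n_i}-u^{-n_i}}{u-v}\,\sigma_{i,1}\otimes1_X.$$
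Hence $1_X=0$.

(2) By (F4), $\jmath^{-1}\Phi(e_\alpha^{(r)})$ is an element of $Y^-$ with symbol $-x_\alpha^-z^{r-1}$. By (F1), $\Phi$ sends the spanning monomials of Lemma 4 to a basis of $Y^-_{-\nu}$. So $\Phi$ restricts to an isomorphism $X^E\cong Y^-_{-\nu}$. Likewise $X^F\cong Y^+_{-\nu}$.

By (3) and (4),
$$\Phi(h_j^{(r)})\equiv-\jmath(t_{j,r-1}),\qquad\Phi(\tilde y_a^{(r)})\equiv y_a^{(r)}$$
modulo polynomials in the variables $\jmath(t_{i,s-1})$ and $y_c^{(s)}$ with $s<r$. These images thus freely generate the polynomial ring $Y^0_{-\nu}\otimes Z$. By Lemma 7, $X^H\cong Y^0_{-\nu}\otimes Z$.

By (F1), the composite
$$X^F\otimes X^H\otimes X^E\longrightarrow X\xrightarrow{\ \Phi\ }Y_{-\nu}\otimes Z$$
is bijective. The first map is surjective by Lemma 3. Hence $\Phi$ is bijective.

(3) By Proposition 1, $\Phi(\mathcal C(u))=\mathcal Z(u)^{-1}\mathcal Z(u+\kappa)$. Its coefficient of $u^{-1}$ is zero. Its coefficient of $u^{-r-1}$ is $-r\kappa\sum_a\zeta_a\otimes y_a^{(r)}$, plus a polynomial without constant term in the $y_c^{(s)}$ with $s<r$. So the coefficients of $\Phi(\mathcal C)-1$ generate the algebra $Z$, and they generate the ideal $(y_a^{(r)})$.

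(4) This was proved in Proposition 1. ∎

## 7. Quantum affine algebras

The notation of this section is independent of the preceding ones.

### 7.1. Statement

Take any affine Cartan matrix $(a_{ij})$, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ and null root $\delta$. Choose a node $0$ whose coefficient in $\delta$ is $1$. Put
$$\widehat Q_+=\sum_i\mathbb N\alpha_i,\qquad Q_+=\sum_{i\ne0}\mathbb N\alpha_i,\qquad \mathfrak t=\sum_{i\ne0}\mathbb Q\alpha_i.$$
Write $\beta=n(\beta)\delta+\bar\beta$ with $\bar\beta\in\mathfrak t$. Let $q\in\mathbb C^\times$ not be a root of unity, fix $\log q$, and put $c_i=q^{d_i}-q^{-d_i}$.

Let $(V,\rho)$ be a finite-dimensional type 1 module with some nonzero weight, and let $\Lambda\subset\mathfrak t$ be the lattice generated by its weights. The weights are Weyl-invariant, so they span $\mathfrak t$. Hence every Chevalley generator acts nontrivially, and $\bar\alpha_i\in\Lambda$.

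Let $U$ be the Drinfeld–Jimbo algebra with generators $e_i$, $f_i$, $K^\lambda$ ($\lambda\in\Lambda$) and a central invertible element $C$. Put $K_i=K^{\bar\alpha_i}$ and $C_i=C^{\delta_{i0}}$. The relations say that $\lambda\mapsto K^\lambda$ is a group homomorphism, that $e_i,f_i$ have weights $\pm\bar\alpha_i$, that the quantum Serre relations hold, and that
$$[e_i,f_j]=\delta_{ij}\,(C_iK_i-C_i^{-1}K_i^{-1})/c_i.\tag{15}$$
The element $C$ acts on $V$ as $1$. Write $E_i,F_i,k^\lambda,k_i$ for the images of $e_i,f_i,K^\lambda,K_i$ under $\rho$. Note that $k^\lambda\ne k^{-\lambda}$ for $\lambda\ne0$.

Let $\Theta=\sum_{\beta\in\widehat Q_+}\Theta_\beta$ be the quasi-R-matrix [L, Ch. 4]. Here $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$, $\Theta_0=1$, and $\Theta_{\alpha_i}=-c_if_i\otimes e_i$. Put
$$\Theta(z)=\sum_\beta z^{n(\beta)}\Theta_\beta,\qquad \mathcal K=\sum_\lambda1_{V_\lambda}\otimes K^\lambda,\qquad \Pi=(1\otimes\rho)\mathcal K,\qquad R(z)=(\rho\otimes\rho)(\Theta(z))\,\Pi^{-1}.$$

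**Definition.** The algebra $X_q$ is generated by a central invertible $C$, a multiplicative family $K^\lambda$ ($\lambda\in\Lambda$), and the entries of $L^\pm(z)=\sum_{n\ge0}L^\pm[n]z^{\pm n}$. We require $L^\pm[0]-\mathcal K^{\mp1}$ to be supported in weights $\mp(Q_+\setminus0)$, and impose
$$R(z/w)L_1^\pm(z)L_2^\pm(w)=L_2^\pm(w)L_1^\pm(z)R(z/w),\tag{16}$$
$$R(C^{-1}z/w)L_1^+(z)L_2^-(w)=L_2^-(w)L_1^+(z)R(Cz/w).\tag{17}$$

The condition on $L^\pm[0]$ plays the role of $T(\infty)=1$. By the Yang–Baxter equation for the universal R-matrix [RS, FR], all these relations hold in $U$ for
$$\mathcal L^+(z)=(\rho\otimes1)(\Theta(z))\,\mathcal K^{-1},\qquad\mathcal L^-(z)=\mathcal K\,(\rho\otimes1)(\Theta_{21}(z^{-1}))^{-1}.$$
Let $\zeta_a$ be a basis of $\mathcal E=\operatorname{End}_UV$. Put $Z_q=\mathbb C[y_a^{(r)}:r\ne0]$ and $\mathcal Z^\pm(z)=1+\sum_{a,\,r>0}\zeta_a\otimes y_a^{(\pm r)}z^{\pm r}$.

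**Theorem B.** The homomorphism $\Psi:X_q\to U\otimes Z_q$ that fixes $C,K^\lambda$ and sends $L^\pm$ to $\mathcal Z^\pm\mathcal L^\pm$ is an isomorphism.

Setting $C=1$ gives the theorem for quantum loop algebras.

### 7.2. Proof

We construct the inverse of $\Psi$. As in the finite-type paper [RW], we work with homogeneous components. Step 5 is modelled on the uniqueness proof for $\Theta$ in [L].

Give $xz^{-n}$ the degree $n\delta+\gamma$ when $x\in\operatorname{End}V$ has weight $\gamma$. We absorb powers of $z$ into the notation, so that $E_i$ and $F_i$ have degrees $\pm\alpha_i$. Let $L^\pm_\beta$ be the part of $L^\pm$ of degree $\mp\beta$, and let $R_\beta$ be the part of $R$ of bidegree $(-\beta,\beta)$.

Order degrees lexicographically by $(n(\beta),\operatorname{ht}\bar\beta)$. Only finitely many occur for each $n(\beta)\ge0$, so we may use induction.

**Step 1: weights.** Take the parts of first degree $0$ in (16) for $L^+$ and in (17). They say that $L_2^\pm$ commutes with $\Pi\mathcal K_1$. So $L^\pm$ commutes with every $k^\lambda\otimes K^\lambda$, and the entries of $L^\pm_\beta$ have weight $\pm\bar\beta$.

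**Step 2: the elements $e_i$.** The part of bidegree $(-\beta,0)$ in (16) for $L^+$ is
$$\sum_{\eta\in\widehat Q_+}\Big(R_\eta(L^+_{\beta-\eta})_1(L^+_\eta)_2-(L^+_\eta)_2(L^+_{\beta-\eta})_1R_\eta\Big)=0.\tag{18}$$
By Step 1, the term with $\eta=0$ is $(L^+_\beta)_1(k^{\bar\beta}-k^{-\bar\beta})_2\,\Pi^{-1}\mathcal K_2^{-1}$.

Suppose that $\beta\notin\widehat Q_+$ is minimal with $L^+_\beta\ne0$. All other terms of (18) then vanish. Since $\mathbb N\delta\subset\widehat Q_+$, we have $\bar\beta\ne0$, which gives a contradiction. Thus $L^+_\beta=0$ unless $\beta\in\widehat Q_+$.

For $\beta=\alpha_i$, write $L^+_{\alpha_i}=M\mathcal K^{-1}$. Then (18) becomes
$$M_1(k_i-k_i^{-1})_2=c_i\,F_i\otimes[E_i,M].$$
Hence $M=-c_iF_i\otimes e_i$ for a unique element $e_i\in X_q$.

Now take the parts of first degree $-\alpha_i$ in (16) for $L^+$ and in (17). Cancel the factor $F_i$ in the first leg, and cancel $\Pi^{-1}\mathcal K_1^{-1}$ using Step 1. The result is
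$$(E_i\otimes C_i^{-\epsilon}+k_i\otimes e_i)\,L^\pm=L^\pm\,(E_i\otimes C_i^{\epsilon}K_i+1\otimes e_i).\tag{19}$$
Here $\epsilon=0$ for $L^+$ and $\epsilon=1$ for $L^-$.

**Step 3: Serre relations.** Let $\mathsf S$ be the quantum Serre polynomial of degree $\beta=(1-a_{ij})\alpha_i+\alpha_j$. Its skew-primitivity [J, Lemma 4.10] says that $\mathsf S(a+b)=\mathsf S(a)+\mathsf S(b)$ for families satisfying $b_ka_l=q^{(\alpha_k,\alpha_l)}a_lb_k$.

Apply this to both sides of (19) for $L^+$. Since $\mathsf S(E)=0$, we get
$$(k^{\bar\beta}\otimes\mathsf S(e))\,L^+=L^+\,(1\otimes\mathsf S(e)).$$
The part of degree zero gives $(k^{\bar\beta}-k^{-\bar\beta})\otimes\mathsf S(e)=0$. As $(\beta,\alpha_i)=d_i(2-a_{ij})\ne0$, we conclude that $\mathsf S(e)=0$.

**Step 4: the elements $f_i$.** Let $\omega$ be the involution of $U$ that exchanges $e_i,f_i$ and inverts $K^\lambda,C$. Since $(\omega\otimes\omega)\Theta=\Theta_{21}$, the twisted module $V^\omega$ has R-matrix $R_{21}(z)$. Exchanging the two legs in (16) and (17) shows that the matrices $L^\mp(z^{-1})$ satisfy the defining relations for $V^\omega$ in $X_q^{\mathrm{op}}$, with the same $K^\lambda$ and $C$.

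Apply Steps 2 and 3 to these matrices. We find that $L^-_\beta=0$ unless $\beta\in\widehat Q_+$, and that $L^-_{\alpha_i}=c_i\mathcal K(E_i\otimes f_i)$ for elements $f_i\in X_q$ such that the $-K_if_i$ satisfy the Serre relations. So the $f_i$ satisfy them too.

The part of degree $\alpha_j$ in (19) for $L^-$ is (15). We therefore have a homomorphism $s:U\to X_q$, and $\Psi s$ is the inclusion of $U$.

Write (17), and (16) for $L^-$, in the form $(L_2^-)^{-1}R\,L_1^\pm=L_1^\pm R\,(L_2^-)^{-1}$, keeping the arguments of $R$. The parts of second degree $\alpha_i$ give
$$(F_i\otimes C_i^{\epsilon-1}K_i^{-1}+1\otimes f_i)\,L^\pm=L^\pm\,(F_i\otimes C_i^{1-\epsilon}+k_i^{-1}\otimes f_i).\tag{20}$$

**Step 5: the central factor.** The matrices $s(\mathcal L^\pm)$ also satisfy Step 1, (19) and (20). So
$$W^\pm=L^\pm\,s(\mathcal L^\pm)^{-1}=\sum_{\beta\in\widehat Q_+}W^\pm_\beta,\qquad W_0^\pm=1,$$
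commutes with $k^\lambda\otimes K^\lambda$ and with the operators on the left of (19) and (20).

Consider the adjoint action of $U$ on $\operatorname{End}V$ given by
$$e_i\cdot x=[E_i,x]k_i^{-1},\qquad f_i\cdot x=F_ix-k_i^{-1}xk_iF_i,\qquad K^\lambda\cdot x=k^\lambda xk^{-\lambda}.$$
Its space of invariants is $\mathcal E$. The representation theory of $U_q(\mathfrak{sl}_2)$ gives two facts.

- The image of each $e_i$ or $f_i$ meets $\mathcal E$ trivially, by complete reducibility.
- A weight vector killed by all the $e_i$, or by all the $f_i$, lies in $\mathcal E$. Indeed, for its weight $\gamma$ the numbers $(\gamma,\alpha_i)$ are all $\ge0$ or all $\le0$. Since $(\gamma,\delta)=0$, they all vanish.

We show by induction that $W^\pm_\beta\in\mathcal E\otimes X_q$. The commutation relations give
$$[E_i\otimes1,W^+_\beta]=-[k_i\otimes e_i,W^+_{\beta-\alpha_i}],\qquad[F_i\otimes K_i^{-1},W^-_\beta]=-[1\otimes f_i,W^-_{\beta-\alpha_i}].$$
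The left sides equal $(e_i\cdot W^+_\beta)(k_i\otimes1)$ and $q^{(\alpha_i,\beta)}(f_i\cdot W^-_\beta)(1\otimes K_i^{-1})$, where the action is on the matrix factor. By the induction hypothesis, $e_i\cdot W^+_\beta$ and $f_i\cdot W^-_\beta$ lie in $\mathcal E\otimes X_q$. By the first fact they vanish. By the second, $W^\pm_\beta\in\mathcal E\otimes X_q$.

Thus $W^\pm\in1+z^{\pm1}(\mathcal E\otimes X_q)[[z^{\pm1}]]$, and $W^\pm$ commutes with $\rho(U)\otimes1$. The commutation relations now show that the entries of $W^\pm$ commute with $s(U)$.

Substitute $L^\pm=W^\pm s(\mathcal L^\pm)$ into (16) and (17), and cancel the invertible factor $R\,s(\mathcal L_1)s(\mathcal L_2)$. This shows that all entries of $W^+$ and $W^-$ commute with one another. Hence $s$ extends to $U\otimes Z_q$ by $\mathcal Z^\pm\mapsto W^\pm$. Since $\Psi(W^\pm)=\mathcal Z^\pm$, this extension is inverse to $\Psi$. ∎

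**Corollary.** The algebra $U$ is the subalgebra of $X_q$ fixed by all automorphisms $L^\pm\mapsto g^\pm L^\pm$ with $g^\pm\in1+z^{\pm1}\mathcal E[[z^{\pm1}]]$. Likewise, for dominant $\nu$ in Theorem A, $Y_{-\nu}$ is the subalgebra of $X_{-\nu}$ fixed by all $T\mapsto gT$ with $g\in1+u^{-1}\mathcal E[[u^{-1}]]$.

*Proof.* In each case the polynomial factor is the coordinate ring of the group in question. The group acts on it by translations and fixes the other factor. A translation-invariant polynomial is constant. ∎
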